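\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BAL}{\mathrm{BAL}}
\newcommand{\COMP}{\mathrm{COMP}}
\begin{document}
\title{A short proof of Honkala's equality criterion for primitive morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Honkala's criterion for two primitive morphisms to
generate the same infinite word. Both directions follow from one lemma about a
prefix that overlaps itself. The number of iterations in the criterion drops
from $\lfloor 9n^3\sqrt{n\log n}\rfloor$ to $3n^2+3n+8$, where $n$ is the
number of letters.
\end{abstract}

\section{Introduction}
Culik II and Harju \cite{CH} proved that equality of pure morphic words is
decidable. For primitive morphisms Honkala \cite{H09} found a criterion in which
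the number of iterations depends only on the size of the alphabet. Durand
\cite{D12} later gave another decision procedure for the primitive case. It
covers morphic images too, but its bounds depend on the lengths of the images of
the letters, and it does not yield Honkala's criterion.

Our aim is a simple proof of that criterion \cite[Theorem 15]{H09}. To state it,
let $g$ and $h$ be primitive morphisms on $n\geq 2$ letters which generate
infinite words $g^{\omega}(x)$ and $h^{\omega}(x)$ from a letter $x$. Put
$f_1=g^{2n-2}h^{2n-2}$, $f_2=h^{2n-2}g^{2n-2}$ and
$A(n)=\lfloor 9n^3\sqrt{n\log n}\rfloor$. The two infinite words are equal
exactly when $f_1$ and $f_2$ have bounded balance and send $f_1^{A(n)}(x)$ to
comparable words.

The proof in \cite{H09} imports six results from earlier papers. Among them are
the bounded balance theorem of \cite{CH}, which gives necessity, and a local
test for comparability, which gives sufficiency. We use none of the six.
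Instead we compare the two morphisms only at places followed by the letter $x$.
After $k$ iterations such a place is followed by the long prefix $f_1^k(x)$. A
small discrepancy there makes this prefix overlap itself, and then the whole
infinite word is periodic. This observation proves both directions.

Several ingredients are borrowed. The passage to the two compositions, the
comparability condition, and the idea of playing small length differences
against periods come from \cite{CH,H07,H09}. Lemmas \ref{growth} and
\ref{reduction} are versions of elementary steps of \cite{H09}, reproved here,
and the last paragraph of the proof of Lemma \ref{key} follows
\cite[Lemma 14]{H09}. Return words are due to Durand \cite{D98a}, who also
showed that two primitive morphisms with a common nonperiodic fixed point have
powers agreeing on the return words to some prefix \cite[Section 6]{D98b}. That
a long repetition forces such a fixed point to be periodic is a familiar
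principle, see Moss\'e \cite{M}.

Section 2 fixes the notation. Section 3 reduces the problem to one infinite word
and cuts that word into return words. Section 4 contains two estimates for the
balance, one for each direction. The overlap lemma is proved in Section 5 and
the criterion in Section 6.

We take for granted only the Cayley--Hamilton theorem and the following textbook
consequence of Perron's theorem \cite[Section 8.4]{AS}. If $g$ is primitive and
$g^{\omega}(x)$ exists, then each letter has a \emph{frequency} in
$g^{\omega}(x)$, that is, its proportion in the prefix of length $m$ converges
as $m\to\infty$.

\section{Preliminaries}
\subsection{Basic definitions}
We write $|w|$ for the length of a word $w$, and $v^{\omega}=vvv\cdots$ for a
nonempty word $v$. Two words are \emph{comparable} if one is a prefix of the
other. Products of morphisms are compositions, so that $gh(w)=g(h(w))$.

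Let $X$ be a finite alphabet. A morphism $g:X^{\ast}\longrightarrow X^{\ast}$ is
\emph{primitive} if for some $k\geq 1$ every word $g^k(a)$, $a\in X$, contains
every letter. Such a morphism is nonerasing. If a nonerasing morphism $g$ sends
a letter $x$ to a longer word beginning with $x$, then the words $g^k(x)$
converge to an infinite word $g^{\omega}(x)$. This is the only infinite fixed
point of $g$ that begins with $x$.

As in \cite{H09}, for morphisms $g,h:X^{\ast}\longrightarrow X^{\ast}$ we put
\begin{align*}
\COMP(g,h)&=\{w\in X^{\ast}\mid g(w)\mbox{ and }h(w)\mbox{ are comparable}\},\\
\BAL(g,h)&=\sup\{\,\bigl||gg^k(a)|-|hg^k(a)|\bigr| \;\mid\; a\in X,\ k\geq 0\}.
\end{align*}
Note that $\COMP(g,h)$ is closed under taking prefixes.

\subsection{Primitive morphisms}
From now on $X$ has $n\geq 2$ letters, $g$ and $h$ are primitive, and $x$ is a
letter for which $g^{\omega}(x)$ and $h^{\omega}(x)$ exist. We set
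$$G=g^{2n-2},\qquad H=h^{2n-2},\qquad f=f_1=GH,\qquad f_2=HG.$$
Each of these morphisms is nonerasing and sends $x$ to a longer word beginning
with $x$. We also set
$$u=f^{\omega}(x),\qquad \ell_k=|f^k(x)|,\qquad \beta(w)=|f_1(w)|-|f_2(w)|.$$
Thus $\beta$ is additive, and $\BAL(f_1,f_2)=\sup_{a,k}|\beta(f^k(a))|$.

\begin{lemma}\label{growth}
For each $a\in X$ the word $f(a)$ contains every letter. For each
$w\in X^{\ast}$ we have $|f(w)|\geq 4|w|$ and $|\beta(w)|\leq |f^2(w)|$.
\end{lemma}
{\em Proof.} Draw an edge from $a$ to $b$ when $b$ occurs in $g(a)$. This graph
is strongly connected and has a loop at $x$, so there is a walk of length
exactly $2n-2$ from any letter through $x$ to any letter. Hence $G(a)$ contains
every letter, and likewise so does $H(a)$. This gives the first claim and
$|f(w)|\geq n^2|w|\geq 4|w|$. Since $a$ occurs in $H(a)$, we have
$|HG(a)|\leq |HGH(a)|\leq |f^2(a)|$. So $|f_1(w)|$ and $|f_2(w)|$ both lie
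between $0$ and $|f^2(w)|$. $\Box$

\section{Properties of the fixed point}
We first express the problem in terms of $u$.

\begin{lemma}\label{reduction}
We have $g^{\omega}(x)=h^{\omega}(x)$ if and only if $f_2(u)=u$. In that case
both words are equal to $u$.
\end{lemma}
{\em Proof.} If $g^{\omega}(x)=h^{\omega}(x)$, this word is fixed by $f_1$, so
it is $u$, and it is also fixed by $f_2$. Conversely, let $f_2(u)=u$. The word
$H(u)$ begins with $x$, and $f_2(H(u))=H(f_1(u))=H(u)$. Uniqueness of the fixed
point gives $H(u)=u$, and then $G(u)=GH(u)=u$. By uniqueness again,
$g^{\omega}(x)=u=h^{\omega}(x)$. $\Box$
\medskip

Every block $f(a)$ of $u=f(u)$ contains $x$. Cutting $u$ before each occurrence
of $x$ therefore gives an infinite factorization $u=r_1r_2r_3\cdots$. The words
$r_i$ are the \emph{return words} to $x$. Put
$$c=n^2+1,\qquad W=\{w\in X^{\ast}\mid wx\mbox{ is a prefix of }f^c(x)\}.$$

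\begin{lemma}\label{returns}
For every $i$ there is a word $w$ such that $w\in W$ and $wr_i\in W$. In
particular, there are only finitely many distinct return words.
\end{lemma}
{\em Proof.} For $j\geq 1$ let $F_j$ be the set of factors of length two of
$f^j(x)$. These sets are nonempty and form an ascending chain. Moreover $F_j$
determines $F_{j+1}$, which consists of the factors of length two of the words
$f(ab)$ with $ab\in F_j$. So the chain is constant after its first repetition,
and $F_{n^2}$ contains all factors of length two of $u$.

The factor $r_ix$ of $u$ contains $x$ only at its two ends, so it meets at most
two blocks of $u=f(u)$. Hence it is a factor of $f(ab)$ for some
$ab\in F_{n^2}$, and therefore of $f^c(x)$. Choose $w$ so that $wr_ix$ is a
prefix of $f^c(x)$. Since $r_i$ begins with $x$, both $w$ and $wr_i$ are in
$W$. $\Box$

\section{Balance estimates}
The overlap argument needs $\beta$ to be small in two senses:
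\begin{gather}
\lim_{j\to\infty}\beta(f^j(x))/\ell_j=0, \label{b1}\\
2|\beta(f^k(w))|\leq \ell_{k-1}\quad\mbox{for all }w\in W. \label{b2}
\end{gather}
Here $k$ is a positive integer. We show that these conditions follow from either
side of the criterion.

\begin{lemma}\label{freq}
If $g^{\omega}(x)=h^{\omega}(x)$, then \eqref{b1} holds, and \eqref{b2} holds
for all large $k$.
\end{lemma}
{\em Proof.} By Lemma \ref{reduction} the common word is $u$. Let $y$ run
through the prefixes of $u$. As the letters have frequencies in $u$, there are
$\lambda,\mu>0$ with $|G(y)|\sim\lambda|y|$ and $|H(y)|\sim\mu|y|$. The words
$G(y)$ and $H(y)$ are again prefixes of $u$, so $|GH(y)|$ and $|HG(y)|$ are both
asymptotic to $\lambda\mu|y|$. Thus $\beta(y)=o(|y|)$, which gives \eqref{b1}.
For $w$ in the finite set $W$, the word $f^k(w)$ is a prefix of $u$ of length at
most $\ell_{k+c}=O(\ell_{k-1})$. This gives \eqref{b2} for large $k$. $\Box$
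\medskip

For the other side we need an explicit value of $k$. Let $S$ be the shift on
complex sequences $b=(b_i)_{i\geq 0}$, given by $(Sb)_i=b_{i+1}$.

\begin{lemma}\label{rec}
Let $b$ be a bounded sequence with $(S-\alpha_1)\cdots(S-\alpha_d)b=0$, where
$\alpha_1,\ldots,\alpha_d\in\mathbb C$. If $D\geq 0$ and $|b_i|\leq D$ for
$i<d$, then $|b_i|\leq 2^{d+i}D$ for all $i$.
\end{lemma}
{\em Proof.} We use induction on $d$. For $d=0$ we have $b=0$. If
$|\alpha_1|>1$, then $(S-\alpha_2)\cdots(S-\alpha_d)b$ is a bounded geometric
sequence of ratio $\alpha_1$, hence zero, and the induction hypothesis applies
to $b$. If $|\alpha_1|\leq 1$, it applies to $(S-\alpha_1)b$ with $2D$ in place
of $D$. This yields $|b_{i+1}|\leq |b_i|+2^{d+i}D$, and the claim follows by
induction on $i$. $\Box$

\begin{lemma}\label{bal}
If $\BAL(f_1,f_2)<\infty$, then \eqref{b1} holds, and \eqref{b2} holds for
$k=3n+2c+5$.
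\end{lemma}
{\em Proof.} The first claim is clear. Let $w\in W$ and $b_i=\beta(f^i(w))$.
This sequence is bounded. It satisfies a recurrence as in Lemma \ref{rec} with
$d=n$, by the Cayley--Hamilton theorem for the incidence matrix of $f$. For
$i<n$, Lemma \ref{growth} gives $|b_i|\leq |f^{i+2}(w)|\leq \ell_{n+c+1}$. Using
Lemma \ref{rec} and then $4\ell_j\leq\ell_{j+1}$, we get
$$2|b_k|\leq 2^{n+k+1}\ell_{n+c+1}=4^{2n+c+3}\ell_{n+c+1}
\leq \ell_{3n+2c+4}=\ell_{k-1}.\quad\Box$$

\section{The comparability problem}
The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Assume \eqref{b1}, and let $k\geq 1$ satisfy \eqref{b2} and
$f^{k+c}(x)\in\COMP(f_1,f_2)$. Then $u$ is an infinite product of words from a
finite set $Y$ such that $f_1(y)=f_2(y)$ for all $y\in Y$.
\end{lemma}
{\em Proof.} Put $p=f_1f^k$ and $q=f_2f^k$. Suppose first that $p(w)=q(w)$ for
all $w\in W$. By Lemma \ref{returns} and cancellation, $p(r_i)=q(r_i)$ for all
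$i$. Since $u=f^k(r_1)f^k(r_2)\cdots$, we can take $Y=\{f^k(r_i)\mid i\geq 1\}$.

Suppose now that $p(w)\neq q(w)$ for some $w\in W$, and put $t=f^k(x)$. By
hypothesis $p(f^c(x))$ and $q(f^c(x))$ are prefixes of one word $z$. Hence so
are $p(x)$, $q(x)$, $p(wx)$ and $q(wx)$. The word $p(x)=f^{k+1}(x)$ begins with
$t$. So does $q(x)=f_2(t)$, because it is comparable with $p(x)$ and is not
shorter than $t$. Therefore
$$p(w)\,t\quad\mbox{and}\quad q(w)\,t\quad\mbox{are both prefixes of }z.$$
One of $p(w)$, $q(w)$ is the other followed by a nonempty word $v$, and
$2|v|\leq\ell_{k-1}$ by \eqref{b2}. Cancelling the shorter one shows that $t$ is
a prefix of $vt$. Thus $t$ is a prefix of $v^{\omega}$.

We claim that $u=v^{\omega}$. The word $f^{k-1}(x)$ is a prefix of $t$ of length
at least $2|v|$, so it begins with $vv$. Applying $f$, we see that $f(v)f(v)$ is
a prefix of $t$, and hence of $v^{\omega}$. In particular $f(v)$ begins with
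$v$. Deleting the prefix $f(v)$ from $v^{\omega}$ thus leaves a word which has
period $|v|$ and begins with $v$, namely $v^{\omega}$ itself. So
$v^{\omega}=f(v)v^{\omega}$, whence $v^{\omega}=f(v)^{\omega}=f(v^{\omega})$. As
$v$ begins with $x$, the claim follows.

Each $f^j(x)$ is now a power of $v$ followed by a prefix of $v$. The limit in
\eqref{b1} is therefore $\beta(v)/|v|$, and so $|f_1(v)|=|f_2(v)|$. These two
words are also comparable, since $v$ is a prefix of $f^{k+c}(x)$. Hence
$f_1(v)=f_2(v)$, and we take $Y=\{v\}$. $\Box$

\section{The equality problem for primitive morphisms}
We can now prove the criterion. For $n\geq 2$ we have $n\log n>1$, and so
$$A(n)\geq 9n^3\geq 3n^2+3n+8.$$
Honkala's theorem is therefore the case $N=A(n)$ of the following statement.

\begin{theorem}
Let $g,h:X^{\ast}\longrightarrow X^{\ast}$ be primitive morphisms on $n\geq 2$
letters, and suppose that $g^{\omega}(x)$ and $h^{\omega}(x)$ exist for a letter
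$x$. Put $f_1=g^{2n-2}h^{2n-2}$ and $f_2=h^{2n-2}g^{2n-2}$, and fix an integer
$N\geq 3n^2+3n+8$. Then
\begin{equation}
g^{\omega}(x)=h^{\omega}(x) \label{t1}
\end{equation}
if and only if
\begin{equation}
\BAL(f_1,f_2)<\infty \label{t2}
\end{equation}
and
\begin{equation}
f_1^{N}(x)\in\COMP(f_1,f_2). \label{t3}
\end{equation}
\end{theorem}
{\em Proof.} Assume \eqref{t1}. By Lemma \ref{reduction} we have
$f_1(u)=u=f_2(u)$, so every prefix of $u$ is in $\COMP(f_1,f_2)$. This gives
\eqref{t3}. By Lemma \ref{freq} we may apply Lemma \ref{key} with a large $k$,
and we obtain a finite set $Y$ on which $\beta$ vanishes. Every prefix of $u$ is
a product of words of $Y$ followed by a prefix of a word of $Y$. Hence $\beta$
is bounded on the prefixes of $u$, and by additivity on all its factors. Each
$f^i(a)$ is a factor of $f^{i+1}(x)$, hence of $u$, and \eqref{t2} follows.

Conversely, assume \eqref{t2} and \eqref{t3}, and put $k=3n+2c+5$. Then
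$k+c=3n^2+3n+8\leq N$, so $f^{k+c}(x)\in\COMP(f_1,f_2)$. Lemmas \ref{bal} and
\ref{key} give $f_2(u)=f_1(u)=u$, and Lemma \ref{reduction} gives \eqref{t1}.
$\Box$
\medskip

The first half of the proof bounds $\beta$ on all factors of $u$. This is
exactly the consequence of the theorem of Culik II and Harju that is needed in
\cite{H09}. How to test condition \eqref{t2} is discussed at the end of
\cite[Section 7]{H09}.

\end{document}
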